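\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\Ig}{\mathrm{Ig}}
\newcommand{\KL}{\mathrm{KL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{\textsc{A short construction of $p$-adic Klingen Eisenstein series and $L$-functions for definite unitary groups}}
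\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of the theorem of Eischen and Wan that attaches a two-variable $p$-adic $L$-function and a family of Klingen Eisenstein series to a finite slope form on a unitary group of signature $(r,0)$. The proof gives the divisibility of the constant terms for every $r$, and an explicit interpolation formula with no condition on conductors at $p$.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Overview and relationship with other work}

Let $\varphi$ be a form on $GU(r,0)$ that generates a representation unramified at $p$. Eischen and Wan \cite[Theorem 1.2]{EW} attach to $\varphi$ a $p$-adic $L$-function and a family of holomorphic vector-valued Klingen Eisenstein series of finite slope on $GU(r+1,1)$. For $r=2$ they prove that the $p$-adic $L$-function divides the constant terms of the family. Both objects are pulled back from Siegel Eisenstein series, on $U(r,r)$ and $U(r+1,r+1)$ respectively. We keep this starting point and replace the three hard steps of their proof.

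\begin{enumerate}
\item \emph{Holomorphy.} In \cite{EW}, Maass--Shimura operators produce nearly holomorphic forms. One must then prove that the pullbacks are holomorphic and do not depend on the splitting of the Hodge filtration. We take ordinary Taylor coefficients normal to the subdomain. Since one factor is definite, a single matrix identity shows that these are holomorphic automorphic forms (Lemma \ref{taylor}).

\item \emph{The prime $p$.} In \cite{EW}, the Klingen section at $p$ is determined by means of intertwining operators, functional equations and the calculations of \cite{Wan}. We never determine it. Our Siegel section depends linearly on a Schwartz function, and the Hecke operators act on that function by an elementary formula (Proposition \ref{hecke}).

\item \emph{Constant terms.} In \cite{EW}, the local integrals for the two groups are treated separately. The archimedean ones are matched by finding an ordinary prime $\ell$ with the Sato--Tate theorem and repeating the construction $\ell$-adically, which is the reason for assuming $r=2$. We observe that at every place the section on the larger group restricts to the section on the smaller one. The constant term is therefore the doubling integral itself, and no integral involving $\varphi$ has to be evaluated in order to compare them.
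\end{enumerate}

The closest later work is that of Castella, Liu and Wan \cite{CLW}. They treat $r=2$ and forms coming from newforms of weight two, and they compute the constant terms with the functional equation of the doubling integrals. Our section at $p$ is a variant of theirs, written in Godement--Jacquet form. That form, and its use in evaluating the doubling integral at $p$, come from \cite[Section 4.3]{EHLS}. The archimedean integral left open in \cite{EW} was evaluated by Eischen and Liu \cite{EL}, in every signature, with the Weil representation. In the definite case a classical formula \cite{Shi84, FK} is enough, and we include its proof.

The idea of differentiating in normal directions is due to Harris \cite{Har}. For general signatures one obtains holomorphic forms by taking the first nonzero normal derivative \cite{BCE} or by using pluriharmonic polynomials \cite{Tak}; neither device is needed here. The comparison with $p$-adic derivatives follows the method of Katz \cite{Katz}. Step 3 is an adelic version of the classical fact that Siegel's $\Phi$-operator takes Eisenstein series to Eisenstein series.

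\subsection{Structure of the paper}

Section \ref{background} fixes coordinates, states the facts about Igusa towers that we use, and proves the lemma on Taylor coefficients. Section \ref{eisenstein} proves the pullback formula and finds the constant term. Section \ref{local} chooses the local sections, and Section \ref{global} proves the theorem.

No result of \cite{EW, Wan, CLW, EHLS, EL} is used. Besides the facts in Section \ref{igusa}, we quote the unramified doubling integral, the Fourier coefficients of the spherical and holomorphic Siegel sections, the functional equations of Tate and Godement--Jacquet, and the Kubota--Leopoldt $p$-adic $L$-function.

\subsection{Conventions and statement of the main theorem}\label{conventions}

Let $\K\subset\C$ be an imaginary quadratic field with quadratic character $\eta$, and let $p=v_0\bar v_0$ be an odd prime split in $\K$. We identify $\C$ with $\C_p$ by an isomorphism inducing $v_0$. Let $\Gamma$ be the Galois group of the $\Z_p^2$-extension of $\K$. Let $\psi$ be the character of $\A/\Q$ with $\psi_\infty(x)=e^{2\pi ix}$. Additive Haar measures are self-dual, and $\gamma$- and $\epsilon$-factors are taken with respect to $\psi^{-1}$.

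Let $W=\K^r$, $r\ge1$, carry a positive definite diagonal Hermitian form with entries prime to $p$. Let $\pi$ be an irreducible automorphic representation of $GU(W)=GU(r,0)$ of weight $\underline k=(a_1,\dots,a_r)$, where $a_1\ge\dots\ge a_r\ge0$. Thus $\pi_\infty$ is the restriction of the representation $\rho$ of $\GL_r(\C)$ of highest weight $\underline k$. Let $\xi_0$ be an algebraic Hecke character of $\K$. Let $\Sigma$ be a finite set of primes that contains $p$ and every prime where $\K$, $\pi$ or $\xi_0$ ramifies. The set $S=\Sigma\setminus\{p\}$ is not empty.

Let $\varphi\in\pi$ be a nonzero vector that is of highest weight at $\infty$, spherical outside $\Sigma$, and fixed by the upper triangular Iwahori subgroup $I\subset\GL_r(\Z_p)$. Let $L/\Q_p$ be a finite extension over which $\varphi$ and $\xi_0$ are defined. Let $R$ be the completed maximal unramified extension of $\cO_L$, with uniformizer $\varpi$, and put $\Lambda=R[[\Gamma]]$. We scale $\varphi$ so that its $p$-adic avatar $\hat\varphi$ (Section \ref{igusa}) has values in $\cO_L$, one of which is a unit.

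Suppose that a Hecke character $\xi$ satisfies
\[
\xi_\infty(x)=x^{-m}\bar x^{\kappa+m}.
\]
Write $\xi_1,\xi_2$ for its components at $v_0,\bar v_0$, and $\chi$ for its restriction to $\A^\times$. Its $p$-adic avatar $\hat\xi$ agrees with $\xi$ at the finite places away from $p$, and has components $\hat\xi_1(t)=\xi_1(t)t^{-m}$ and $\hat\xi_2(t)=\xi_2(t)t^{\kappa+m}$ at $p$. A character $\phi$ of $\Gamma$ is an \emph{arithmetic point} if $\hat\xi_0\phi=\hat\xi$ for such a $\xi$ with
\[
\kappa>2r+2,\qquad m\ge0 .
\]
The arithmetic points are stable under twisting by characters of finite order, so they are Zariski dense. From now on $\xi,\chi,\kappa,m$ are those attached to a varying arithmetic point $\phi$. A function of $\phi$ is an \emph{Iwasawa function} (or \emph{unit}) if it is given by an element of $\Lambda$ (or $\Lambda^\times$). For example, $\hat\xi(t)$ is an Iwasawa unit for each finite idele $t$.

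Below, $\Omega$ is the CM period ratio $2\pi i\,\Omega_p/\Omega_\infty$, normalized as in Section \ref{igusa}. The element $\cL^\Sigma_{\KL}\in\Lambda$ is the $\Sigma$-imprimitive Kubota--Leopoldt $p$-adic $L$-function, recalled in \eqref{KL}.

\begin{theorem}\label{main}
Suppose that $\pi$ is tempered and unramified at $p$, and that $\varphi$ is an eigenvector of the Hecke operators $I\diag(1_j,p^{-1}1_{r-j})I$, $0\le j\le r$.
\begin{itemize}
\item[(i)] There are a constant $C_{\varphi,p}\neq0$ and an element $\cL^\Sigma_{\varphi,\xi_0}\in\Lambda$ whose value at every arithmetic point is
\[
C_{\varphi,p}\;\Omega^{r(\kappa+2m)}\prod_{j=1}^r\frac{(\kappa+m+a_j-j)!}{(-2\pi i)^{\kappa+m+a_j-j+1}}\cdot
\frac{L^\Sigma(\tilde\pi,\xi,\frac{1-r}2)}{\gamma(\frac{1-r}2,\pi_p\otimes\xi_2)} .
\]
\item[(ii)] There is a measure on $\Gamma$, with values in $p$-adic modular forms on $GU(r+1,1)$ over $R$, whose value at every arithmetic point is the highest weight component of a nonzero holomorphic Klingen Eisenstein series induced from $(\xi,\pi)$. This series has weight $(a_1,\dots,a_r,-m;\kappa+m)$, and it is an eigenvector of $U_{t^+}$ with nonzero eigenvalue. The Fourier--Jacobi expansions $\mathbf E_{\varphi,\xi_0}$ of the measure at the $p$-adic cusps therefore lie in $\Lambda\,\hat\otimes\,\mathcal R_{[g],\infty}$ and interpolate those of the Klingen series.
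\item[(iii)] For every $r$, all constant terms of $\mathbf E_{\varphi,\xi_0}$ are divisible by $\cL^\Sigma_{\varphi,\xi_0}\cL^\Sigma_{\KL}$. At the standard cusp the constant term equals $\cL^\Sigma_{\varphi,\xi_0}\cL^\Sigma_{\KL}\,\hat\varphi$.
\end{itemize}
After a finite unramified extension of $L$, suitable multiples of $\cL^\Sigma_{\varphi,\xi_0}$ and $\mathbf E_{\varphi,\xi_0}$ by units of $\Lambda$ are defined over $\cO_L[[\Gamma]]$, and the divisibility holds over that ring.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.2]{EW}. The character called $\xi_\phi$ there is our $\xi|\cdot|^{(1-r)/2}$, and for $r=2$ the function $\cL^\Sigma_{\bar\tau'}$ is our $\cL^\Sigma_{\KL}$. The bound $\kappa>2r+2$ is the range of absolute convergence imposed there. The hypotheses that the Satake parameters at $p$ be distinct and that certain conductors equal $p$ are not needed. The inducing data in \cite{EW} are twisted by a family of characters of the determinant, which moves the weight to $(a_1+m,\dots,a_r+m,0;\kappa)$. Such a twist multiplies the family by a unit of $\Lambda$ on each component of the Igusa tower, so it affects none of the assertions.
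\end{remark}

\section{Background}\label{background}

\subsection{Unitary groups}

Let $V=V^+\oplus V^-$ be an orthogonal sum of a positive and a negative definite Hermitian space, and let $G=U(V)$. The inclusions $\K\subset\C$ and $\K\subset\K_{v_0}=\Q_p$ identify $G(\C)$ and $G(\Q_p)$ with general linear groups. They act on columns, and we write their elements in blocks with respect to $V^+\oplus V^-$. Put $\n(b)=\sm1b01$, let $\mu$ be the similitude character, and set
\[
G_\A=G(\R)\times G(\Q_p)\times GU(V)(\A_f^p).
\]
For the signatures $(r,0)$ and $(r+1,1)$, the group $GU(V)(\A)$ is the product of $G_\A$ and its center. So nothing is lost by working on $G_\A$. At primes $\ell\neq p$, the stabilizers $Q,M,P$ defined below are taken in the similitude group. We write $g\cdot f$ for the right translate of a function $f$.

Throughout, $n$ is $r$ or $r+1$. Let $W_r=W$ and $W_{r+1}=W\oplus\K$, where the new basis vector has norm $1$. Put $H_n=U(W_n\oplus-W_n)$. Let $Q$ be the stabilizer of the diagonal $\Delta$, and let $M\subset Q$ be the subgroup that also stabilizes the antidiagonal. Set
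\[
c=\begin{pmatrix}1&-1/2\\1&1/2\end{pmatrix},\qquad u(b)=c\,\n(b)\,c^{-1},\qquad w=c\begin{pmatrix}0&1\\1&0\end{pmatrix}c^{-1}\in H_n(\Q).
\]
Then $\det c=1$, and $c^{-1}Qc$ is block upper triangular. The unipotent radical $N_Q$ consists of the $u(b)$ with $b$ in $\mathfrak s=\{b\in M_n(\K):b^*=-b\}$, where $*$ is the adjoint on $W_n$. For a $2n\times2n$ matrix $g$, the bottom block row of $c^{-1}g$ is
\[
(C_g,D_g)=(-1_n,1_n)\,g .
\]
We write a matrix of size $r+1$ as $\beta=\sm{\beta_0}{\beta_1}{\beta_2}{\beta_3}$ with $\beta_0$ of size $r$. If $n=r$, then $\beta_0=\beta$.

Let $V_n$ be the orthogonal complement of $-W$ in $W_n\oplus-W_n$, and let $G_n=U(V_n)$. Then $G_r=U(W)=U(-W)$, the group $G_{r+1}$ has signature $(r+1,1)$, and $G_n\times G_r\subset H_n$. The space $V_{r+1}$ is the sum of $W$ and a hyperbolic plane with orthogonal basis $e^+,e^-$. The matrices $c_1=\sm1{-1/2}1{1/2}$ and $\n_1=\sm1101$ will act on this plane, and $H_r\subset H_{r+1}$ acts trivially on it.

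Let $P\subset G_{r+1}$ be the stabilizer of the line through $e=e^++e^-$. An element $\pp\in P$ acts on $e$ by a scalar $a(\pp)$ and on $e^\perp/e=W$ by a matrix $h(\pp)$. For $n=r$ we put $P=G_r$, $a(\pp)=1$ and $h(\pp)=\pp$. In both cases
\begin{equation}\label{stab}
(g,h)\in Q\iff g\in P\text{ and }h=h(g),\qquad\text{and then }\det\big((g,h)|_\Delta\big)=a(g)\det h .
\end{equation}

\subsection{Automorphic forms and Hecke operators at $p$}

Let $\mathcal D_G\subset G(\C)$ be the open set of $g$ such that $gV^-_\C$ is negative definite. A \emph{holomorphic form} is a function on $\mathcal D_G\times G(\Q_p)\times GU(V)(\A_f^p)$ that is left invariant under $G(\Q)$, smooth at the finite places, and satisfies three conditions on $\mathcal D_G$. It is holomorphic, it is right invariant under the matrices $\sm10*1$, and it generates an algebraic representation of $\GL(V^+_\C)\times\GL(V^-_\C)$. (For $U(1,1)$ we add holomorphy at the cusps.) Restriction to $G_\A$ identifies these functions with the components of the usual vector-valued holomorphic forms. As in \cite{EW}, the weight is the highest weight of this representation, with the sign changed on $V^-$.

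Let $N\subset\GL_{r+2}$ be the upper triangular unipotent group. On $N(\Z_p)$-invariant vectors for $G_{r+1}(\Q_p)$ define
\[
U_jf=\int_{N(\Z_p)}(xt_j)\cdot f\,dx,\qquad t_j=\diag(1_j,p^{-1}1_{r+2-j}),\quad 0\le j\le r+1 .
\]
The operator $U_{t^+}$ of \cite{EW} is a nonzero multiple of the product of the $U_j$.

\subsection{Igusa towers and $p$-adic automorphic forms}\label{igusa}

This subsection restates standard material in our coordinates; see \cite[Chapter 8]{Hida} and \cite[Sections 2--3]{Hsieh}. Fix a neat tame level. Let $V^0=V^+_{v_0}\oplus V^-_{\bar v_0}$, taken inside the $p$-adic completion of the standard lattice. The Igusa tower $\Ig_G$ over $R$ classifies ordinary abelian varieties $\mathcal A$ with PEL structure and an embedding $j:V^0\otimes\mu_{p^\infty}\hookrightarrow\mathcal A$.

The tower of $GU(V)$ is a finite disjoint union of \emph{pieces}. On each piece the polarization is fixed and the level structure has a prescribed similitude factor \cite[Section 2.5]{Hsieh}. By Witt cancellation $GU(W)$ and $GU(V_{r+1})$ have the same similitude factors, so we use one finite set of factors for all our groups. Let $\cV_G$ be the ring of functions on the $p$-adically completed tower, and let $\bar\cV_G$ be the subring of functions that extend over the toroidal boundary. The open part is dense in the smooth special fiber, so $\bar\cV_G/\varpi\to\cV_G/\varpi$ is injective.

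Given $x\in\Ig_G(\cO_{\C_p})$, identify $H_1(\mathcal A(\C),\Z_{(p)})$ isometrically with the standard $\Z_{(p)}$-lattice in $V$. A \emph{frame} of $x$ is a triple $(g_\infty,g_p,g^p)$ of the following kind.
\begin{itemize}
\item The element $g^p$ represents the tame level structure.
\item The element $g_p\in G(\Z_p)$ restricts on $V^0$ to the map $V^0\to T_p\mathcal A$ given by $j$ and the roots of unity $e^{2\pi i/p^t}$.
\item The element $g_\infty\in\mathcal D_G$ carries $V^-_\C$ to the Hodge filtration and induces $2\pi i\,dj:V^0\otimes\C\to\mathrm{Lie}\,\mathcal A$.
\end{itemize}
We use five facts.

\medskip\noindent\textbf{(A) Classical forms.} If a holomorphic form $F$ is invariant under all $\n(b)\in G(\Z_p)$, then evaluation at frames defines its avatar $\hat F\in\bar\cV_G\hat\otimes\C_p$.

\medskip\noindent\textbf{(B) CM points.} Let $\Omega$ be defined by the condition that $(\Omega,1,1)$ is a frame of the elliptic curve $\C/\cO_\K$. Up to prime-to-$p$ isogeny, the points of the tower of $\pm W$ are powers of this curve. They are defined over $R$, and their frames are the triples
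\[
(\Omega^{\pm1}h_p,\;h_p,\;h^p),\qquad h_p\in\GL_r(\Z_p).
\]
Taking the product with a point for $-W$ maps the corresponding piece of $\Ig_{G_n}$ to $\Ig_{H_n}$. A pair of frames is a frame of the product \cite[Section 2.6]{Hsieh}.

\medskip\noindent\textbf{(C) $q$-expansions.} For $G=H_n$, write $F(c\,\n(z),c,g^p)=\sum_{\beta\in\mathfrak s}a(\beta)e^{2\pi i\tr\beta z}$, where $z+z^*>0$. Then $\sum a(\beta)q^\beta$ is the $q$-expansion of $\hat F$ at the cusp $g^p$ \cite{Lan}. For fixed $g^p$, the coefficients at the cusps $\mathsf mg^p$, $\mathsf m\in M(\A_f^p)$, embed $\cV_{H_n}/\varpi$ in a product of copies of $R/\varpi$. This is the $q$-expansion principle \cite[Section 8.4]{Hida}.

\medskip\noindent\textbf{(D) The Gauss--Manin connection.} On $\Ig_{H_n}$, the embedding $j$ and the unit root splitting give a basis $\mathbf g$ of the $v_0$-part of de Rham homology. Written in a Betti basis, $\mathbf g\diag(2\pi i,1)$ is the archimedean component of a frame. There are commuting derivations $\theta_b$ of $\cV_{H_n}$, linear in $b\in M_n(\Z_p)$, such that
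\[
\nabla_{\theta_b}\mathbf g=\mathbf g\begin{pmatrix}0&b\\0&0\end{pmatrix},\qquad\theta_b\,q^\beta=\tr(\beta b)\,q^\beta .
\]
See \cite{Katz} and, for unitary groups, \cite[Sections 3, 5 and 9]{Eis}. The normalization can be read off at a cusp, where $\mathbf g\diag(2\pi i,1)=c\,\n(z)$.

\medskip\noindent\textbf{(E) Fourier--Jacobi expansions.} For $G=G_{r+1}$, a $p$-adic cusp is a pair $(g^p,k)$ with $k\in\GL_{r+1}(\Z_p)\times\Z_p^\times$; the standard cusp is $(1,1)$. Evaluation at the Mumford family is an $R$-linear map from the $N(\Z_p)$-invariants of $\bar\cV_G$ to the ring $\mathcal R_{[g],\infty}$ of formal Fourier--Jacobi series. The constant term is a function on $\Ig_{G_r}$. For $\hat F$, its value at the point with frame $h$ is
\[
F_P\big(h\cdot(c_1\n_1k,\;c_1k,\;g^p)\big).
\]
Here $h$ is embedded in the Levi subgroup of $P$ so as to fix $e$, and $F_P$ is the constant term of $F$ along the center $N_0$ of the unipotent radical of $P$. See \cite{Lan} and \cite[Section 3]{Hsieh}.

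\medskip
The following observation will be used twice.

\begin{lemma}\label{measure}
Let $X\subset X'$ be $p$-adically complete torsion-free $R$-modules with $X/\varpi\to X'/\varpi$ injective. If an $X'$-valued measure on $\Gamma$ has its values at all arithmetic points in $X\hat\otimes\C_p$, then it is $X$-valued.
\end{lemma}

\begin{proof}
Lifting bases modulo $\varpi$ shows that $X$ is a direct summand of $X'$. The finite order twists of one arithmetic point span a dense space of continuous functions on $\Gamma$. So the projection of the measure to a complement of $X$ is zero.
\end{proof}

\subsection{Differential operators}

For a polynomial $\Xi$ on $M_n$, let $\Xi(\partial_b)$ be the constant coefficient operator that multiplies $e^{\tr\beta b}$ by $\Xi(\beta)$. Let $\Xi(\theta)$ be the corresponding polynomial in the $\theta_b$; it multiplies $q^\beta$ by $\Xi(\beta)$. For a holomorphic function $F$ on $\mathcal D_{H_n}$ put
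\[
(\partial_\Xi F)(g)=\Xi\big(\tfrac1{2\pi i}\partial_b\big)F(g\,\n(b))\big|_{b=0}.
\]
Suppose that $F$ has scalar weight, in the sense that
\begin{equation}\label{scalar}
\sm A0*B\cdot F=(\det A)^{-m}(\det B)^{-\kappa-m}F .
\end{equation}
Since $\diag(A,B)\,\n(b)=\n(AbB^{-1})\diag(A,B)$, we then have
\begin{equation}\label{equivinf}
\diag(A,B)\cdot\partial_\Xi F=(\det A)^{-m}(\det B)^{-\kappa-m}\,\partial_{\Xi'}F,\qquad\Xi'(\beta)=\Xi(B^{-1}\beta A).
\end{equation}

\begin{lemma}\label{taylor}
Let $F$ be a form on $H_n$ as in (A) that satisfies \eqref{scalar}, and suppose that $\Xi(\beta)$ depends only on $\beta_0$. Then the restriction of $\partial_\Xi F$ to $G_n\times G_r$ is a holomorphic form. Its avatar is the restriction of $\Xi(\theta)\hat F$.
\end{lemma}

\begin{proof}
In view of \eqref{equivinf}, the first assertion only requires right invariance under $\sm10y1\in G_{r+1}(\C)$. Viewed in $H_{r+1}$, such a $y$ is zero outside its last row. The operator $\partial_\Xi$ involves only matrices $b=\diag(b_0,0)$, and for these $by=0$. Hence
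\[
\begin{pmatrix}1&0\\y&1\end{pmatrix}\n(b)=\n(b)\begin{pmatrix}1&0\\y&1+yb\end{pmatrix},\qquad\det(1+yb)=\det(1+by)=1 .
\]
The invariance follows from \eqref{scalar}.

In the formal neighborhood of a point of characteristic zero we have $\hat F=F(g_\infty,g_p,g^p)$, with $g_\infty=\mathbf g\diag(2\pi i,1)$ and with $g_p,g^p$ constant. A Betti basis is horizontal, so (D) gives $\theta_bg_\infty=\frac1{2\pi i}\,g_\infty\sm0b00$. By the chain rule, $\Xi(\theta)\hat F=(\partial_\Xi F)(g_\infty,g_p,g^p)$. The unit root splitting respects products. So at a product point this frame is a pair of frames, which proves the second assertion.
\end{proof}

\section{Eisenstein Series and Pullback Formulas}\label{eisenstein}

\subsection{Siegel Eisenstein series}

A \emph{Siegel section} is a smooth function on $H_{n,\A}$, or on one of its local factors, with $f(qg)=\xi(\det q|_\Delta)f(g)$ for $q\in Q$. It is determined by its restriction to the unitary group. At infinity we always take
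\[
f_{n,\infty}(g)=(\det g)^{-m}(\det D_g)^{-\kappa}.
\]
A negative definite subspace meets $\Delta$ trivially, so this function is holomorphic on $\mathcal D_{H_n}$. It satisfies \eqref{scalar}. For $f_n=\prod_vf_{n,v}$ put
\[
E_n(g)=\mathcal N_n\sum_{\gamma\in Q(\Q)\backslash H_n(\Q)}f_n(\gamma g),\qquad
\mathcal N_n=\prod_{j=0}^{n-1}\frac{(\kappa-j-1)!}{(-2\pi i)^{\kappa-j}}\,L^\Sigma(-j,\chi\eta^j).
\]
Since $\kappa>2n$, the series converges absolutely and locally uniformly to a holomorphic form. By Cauchy's estimates the same convergence holds for its derivatives. Define
\[
\Xi_m(\beta)=(\det\beta_0)^m\prod_{j=1}^r\det\big((\beta_{st})_{s,t\le j}\big)^{a_j-a_{j+1}}\qquad(a_{r+1}=0),
\]
and abbreviate $\partial=\partial_{\Xi_m}$. Note that $\Xi_0(\beta)=\langle v^*,\rho(\beta_0)v\rangle$, where $v$ is a highest weight vector and $v^*$ is the dual weight vector.

\subsection{Klingen Eisenstein series}

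For $h\in G_{r,\A}$ write $\xi(h)=\xi(\det h)$. In our coordinates this is $(\xi_1/\xi_2)(\det h)$ at $p$ and $(\det h)^{-\kappa-2m}$ at infinity. For a Siegel section $f$ and $g\in G_{n,\A}$, define an operator on $\pi$ by
\[
Z(f,g)=\int_{\mu(h)=\mu(g)}f(g,h)\,\xi(h)^{-1}\pi(h)\,dh .
\]
The domain is a coset of $G_r(\A)$, whose Haar measure will be fixed in Section \ref{family}. The operator is a product of local operators $Z_v$, and \eqref{stab} gives
\begin{equation}\label{klingen}
Z(f,\pp g)=\xi(a(\pp))\,\pi(h(\pp))\,Z(f,g),\qquad Z(f,1)=\int f(h^{-1},1)\,\pi(h)\,dh .
\end{equation}
Put
\begin{align*}
F_n(g)&=\Omega^{r(\kappa+2m)}\,\mathcal N_n\,Z(\partial f_n,g)\varphi\ \in\pi,\\
\mathcal P_n(g)&=\Omega^{r(\kappa+2m)}\int_{G_r(\Q)\backslash\{\mu(h)=\mu(g)\}}\partial E_n(g,h)\,\xi(h)^{-1}\varphi(h)\,dh .
\end{align*}
By \eqref{klingen}, $F_{r+1}$ is a section of the representation induced from $(\xi,\pi)$. By Lemma \ref{taylor}, $\mathcal P_n$ is a holomorphic form.

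\begin{proposition}\label{pullback}
We have $\mathcal P_r=F_r(1)$. The form $\mathcal P_{r+1}$ is the Klingen Eisenstein series
\[
\mathcal P_{r+1}(g)=\sum_{\gamma\in P(\Q)\backslash G_{r+1}(\Q)}F_{r+1}(\gamma g)(1),
\]
and its constant term along $N_0$ is $F_{r+1}(g)(1)$.
\end{proposition}

\begin{proof}
We first recall the unfolding of \cite{GPSR, Shi97}. The terms of $E_n$ correspond to the rational maximal isotropic subspaces $X=\gamma^{-1}\Delta$. Since $W$ is anisotropic, $X$ meets $-W$ trivially, and so $X=X^\perp$ projects onto $-W$. For $n=r$, it follows that $X$ is the graph of an element of $G_r(\Q)$. For $n=r+1$, the intersection $X\cap V_{r+1}$ is an isotropic line. Once this line is moved to $\K e$, the quotient $X/\K e$ is such a graph. Thus the pairs $(\gamma,\delta)$ with $\gamma\in P(\Q)\backslash G_n(\Q)$ and $\delta\in G_r(\Q)$ represent $Q(\Q)\backslash H_n(\Q)$. Unfolding the sum over $\delta$ gives both formulas. Everything converges absolutely, because the domain of integration in $\mathcal P_n$ is compact.

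The group $N_0$ consists of the transvections along $e$. The terms with $e\in X$ are left invariant under $N_0(\A)$, and they are the terms that unfold to $F_{r+1}(g)(1)$. The other subspaces are permuted freely by $N_0(\Q)$. Each orbit contributes an absolutely convergent integral $\int_{N_0(\A)}f_{r+1}(\gamma xg)\,dx$ to the constant term of $E_{r+1}$. As $x-1$ has rank at most one, the archimedean factor is a multiple of
\[
\int_\R(\lambda t+\lambda')^{-\kappa}\,dt,
\]
where the linear function has no real zero. Convergence forces $\lambda\ne0$, so the integral vanishes. This holds for all $g_\infty\in\mathcal D_{H_{r+1}}$, and hence also after applying $\partial$.
\end{proof}

\section{Local Computations}\label{local}

At each place we choose the sections, find their Fourier coefficients, compare the operators $Z_v$ for $n=r+1$ and $n=r$, and evaluate the latter. The local Fourier coefficient is
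\[
\mathcal W_\beta(f,g)=\int_{\mathfrak s\otimes\Q_v}f(wu(b)g)\,\psi_v(-\tr\beta b)\,db .
\]

\subsection{Finite primes away from $p$}

Let $\ell\notin\Sigma$. Then $\varphi$ is fixed by the stabilizer of a lattice in $W_\ell$ that is self-dual up to a scalar. Choose a lattice in the hyperbolic plane that is self-dual up to the same scalar, taking the standard lattices for almost all $\ell$. We obtain lattices in all our spaces. Let $f_{r+1,\ell}$ be the corresponding spherical section with $f_{r+1,\ell}(1)=1$, and let $K_\ell\subset G_{r+1}(\Q_\ell)$ be the stabilizer of the lattice.

Let $\ell\in S$. Choose a compact open subgroup $K_\ell\subset G_{r+1}(\Q_\ell)$ so small that $K_\ell\times1\subset QwN_Qw$, and that $\xi(a(\pp))=1$ and $\pi(h(\pp))\varphi=\varphi$ for $\pp\in K_\ell\cap P$. One choice serves for all $\phi$, since the restriction of $\xi_\ell$ to the units does not vary. By \eqref{stab}, the orbit of $G_{r+1}\times1$ through $\Delta$ has dimension $(r+2)^2-(2r+3)=(r+1)^2$, so it is open in $Q\backslash H_{r+1}$. Hence there is a section $f_{r+1,\ell}$ that is supported on $Q\,(K_\ell\times1)$ and equals $1$ on $K_\ell\times1$.

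In both cases we define $f_{r,\ell}$ to be the restriction of $f_{r+1,\ell}$ to $H_r$. It is spherical if $\ell\notin\Sigma$.

\begin{lemma}\label{away}
Let $\ell\ne p$.
\begin{itemize}
\item[(a)] The operator $Z_\ell(f_{r+1,\ell},g)$ vanishes unless $g\in\pp K_\ell$ for some $\pp\in P$. In that case it equals $\xi(a(\pp))\,Z_\ell(f_{r,\ell},h(\pp))$.
\item[(b)] The operator $Z_\ell(f_{r,\ell},1)$ multiplies $\varphi$ by a nonzero constant independent of $\phi$ if $\ell\in S$, and by $L_\ell(\tilde\pi,\xi,\frac{1-r}2)\big/\prod_{j=0}^{r-1}L_\ell(-j,\chi\eta^j)$ if $\ell\notin\Sigma$.
\item[(c)] Let $w_S$ be $w$ at the primes of $S$ and $1$ elsewhere. For $\mathsf m\in M(\A_f^p)$ and invertible $\beta\in\mathfrak s$, the product
\[
b_{\mathsf m}(\beta)=\prod_{j=0}^{n-1}L^\Sigma(-j,\chi\eta^j)\prod_{\ell\ne p}\mathcal W_\beta(f_{n,\ell},\mathsf mw_S)
\]
is an Iwasawa function.
\end{itemize}
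\end{lemma}

\begin{proof}
(a) For $\ell\notin\Sigma$, every $g$ lies in $PK_\ell$. For $\ell\in S$, the assertion on the support follows from \eqref{stab}. The formula follows from \eqref{klingen} and the definition of $f_{r,\ell}$.

(b) For $\ell\in S$, \eqref{stab} shows that $h\mapsto f_{r,\ell}(h^{-1},1)$ is the characteristic function of $h(K_\ell\cap P)$, a group that fixes $\varphi$. For $\ell\notin\Sigma$ this is the unramified doubling integral \cite{GPSR}, \cite[Theorem 3.1]{Li}, with the hyperspecial subgroup given volume $1$.

(c) Moving $\mathsf m$ to the left changes $\beta$ and contributes an Iwasawa unit, so we may take $\mathsf m=1$ in each local factor. For $\ell\in S$, the function $b\mapsto f_{n,\ell}(wu(b)w)$ is a finite sum of characteristic functions of fixed compact open sets, with coefficients $\xi_\ell(t)$ for fixed $t$. The volumes and roots of unity in its Fourier transform lie in $R$. For $\ell\notin\Sigma$ and the standard spherical section, $\mathcal W_\beta\prod_jL_\ell(-j,\chi\eta^j)$ is a polynomial in $\chi_\ell(\ell)$ with integer coefficients independent of $\chi$, and for given $\beta$ it equals $1$ for almost all $\ell$ \cite[Propositions 18.14 and 19.2]{Shi97}. A different lattice replaces the section by a translate under $Q$, which again changes $\beta$ and contributes an Iwasawa unit.
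\end{proof}

\subsection{$p$-adic computations}

In this subsection $\chi=\xi_1\xi_2$ and $\psi=\psi_p$, and $d^\times x$ gives volume $1$ to the maximal compact subgroup. Let $\Pi$ be an irreducible admissible representation of $\GL_s(\Q_p)$, and let $\Psi(x)=\int\Psi_0(k)\psi(\tr kx)\,dk$ for a Schwartz function $\Psi_0$ on $M_s(\Q_p)$. The functional equation of Godement and Jacquet \cite[Theorem 3.3]{GJ}, due to Tate for $s=1$, states that
\begin{equation}\label{GJ}
\int\Psi(x)\,\Pi(x)\,d^\times x=\gamma\big(\tfrac{1-s}2,\Pi\big)^{-1}\int\Psi_0(x)\,\Pi(x^{-1})\,d^\times x .
\end{equation}
In our two applications the integrals converge absolutely and the $\gamma$-factor is finite and nonzero, because $|\xi_1|=|\xi_2|=|\cdot|^{\kappa/2}$ and $\pi_p$ is tempered.

\subsubsection{The sections and their Fourier coefficients}

For a Schwartz function $\alpha$ on $M_n(\Q_p)$ define
\begin{align*}
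\Phi_\alpha(X,Y)&=\int_{\GL_n(\Z_p)}\alpha(kX)\,\psi(\tr kY)\,\chi(\det k)\,dk,\\
f^\alpha(g)&=\xi_1(\det g)\int_{\GL_n(\Q_p)}\Phi_\alpha(xC_g,xD_g)\,\chi(\det x)\,d^\times x ,
\end{align*}
where $dk$ is the additive measure. As $\Phi_\alpha$ is a Schwartz function, the second integral converges and defines a Siegel section. On the dense open set where $C_g$ is invertible we may absorb $k$ into $x$, and we get the absolutely convergent integral
\begin{equation}\label{bigcell}
f^\alpha(g)=\xi_1(\det g)\int_{M_n(\Q_p)}\alpha(xC_g)\,\psi(\tr xD_g)\,\chi(\det x)\,|\det x|^{-n}\,dx .
\end{equation}
For $g=wu(b)c$ we have $(C_g,D_g)=(1,b)$. So Fourier inversion gives
\begin{equation}\label{Wp}
\mathcal W_\beta(f^\alpha,c)=\xi_1(-1)^n\,\alpha(\beta)\,\chi(\det\beta)\,|\det\beta|_p^{-n}.
\end{equation}
A change of variables in \eqref{bigcell} gives
\begin{equation}\label{equivp}
\big(\n(b)\diag(A,B)\big)\cdot f^\alpha=\frac{\xi_1(\det A)}{\xi_2(\det B)}\,f^{\alpha'},\qquad\alpha'(\beta)=\psi(\tr\beta b)\,\alpha(B^{-1}\beta A).
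\end{equation}

For a compact open set $Y\subset\GL_r(\Q_p)$ put
\[
\alpha_Y(\beta)=\begin{cases}\xi_1(\det\beta_0)^{-1}&\text{if $\beta_0\in Y$ and $\beta_0^{-1}\beta_1,\ \beta_2,\ \beta_3$ are integral,}\\0&\text{otherwise.}\end{cases}
\]
For $n=r$ the only condition is $\beta\in Y$. We take $f_{n,p}=f^{\alpha_I}$. By \eqref{equivp}, this section is invariant under $\n(M_n(\Z_p))$, and also under $N(\Z_p)\times1$ when $n=r+1$. Moreover,
\begin{equation}\label{second}
(1,y)\cdot f_{n,p}=\xi(y)\,f^{\alpha_{yI}}\qquad(y\in G_r(\Q_p)).
\end{equation}

\subsubsection{Hecke operators}

\begin{proposition}\label{hecke}
The function $g\mapsto Z_p(f_{r+1,p},g)\varphi$ satisfies an eigenvalue equation for each $U_j$, with nonzero eigenvalue.
\end{proposition}

\begin{proof}
We write $\doteq$ for equality up to a nonzero constant. In $H_{r+1}$ we have $t_j=\diag(A,B)$ with $B=\diag(1_r,p^{-1})$ and $A=\diag(A_0,s)$. The matrices $pA$ and $s^{-1}A_0$ are integral. An element of $N(\Z_p)$ is a product $\n(b)\diag(x,1)$, where $b$ is integral and zero outside its last column, and $x=\sm{x_0}{x_1}01$ is integral and upper unipotent.

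Apply \eqref{equivp} and integrate over $b$. We get $U_jf^{\alpha_I}\doteq f^{\alpha'}$, where $\alpha'(\beta)$ vanishes unless the last row of $\beta$ is integral, and otherwise equals $\int\alpha_I(B^{-1}\beta xA)\,dx$. In that case the last row of $B^{-1}\beta xA$ is integral as well. The two remaining conditions in the definition of $\alpha_I$ are
\[
\beta_0^{-1}\in x_0A_0I,\qquad x_1+\beta_0^{-1}\beta_1\in x_0\,s^{-1}A_0\,\Z_p^r .
\]
The lattice on the right lies in $\Z_p^r$, with index independent of $x_0$. So the integral over $x_1$ is a nonzero constant if $\beta_0^{-1}\beta_1$ is integral, and is zero otherwise. The cosets $x_0A_0I$ cover $IA_0I$ evenly. Therefore $\alpha'\doteq\alpha_Y$ with $Y=IA_0^{-1}I$.

By \eqref{second}, $Z_p(f^{\alpha_{yI}},g)=Z_p(f^{\alpha_I},g)\,\pi(y^{-1})$. Integrating over $y\in Y$ gives
\[
Z_p(f^{\alpha_Y},g)\varphi\doteq Z_p(f^{\alpha_I},g)\int_{IA_0I}\pi(y)\varphi\,dy .
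\]
The last integral is a multiple of $\varphi$ by hypothesis. It is nonzero because $IA_0I$ is invertible in the Iwahori--Hecke algebra.
\end{proof}

\subsubsection{Pullback integrals}

\begin{lemma}\label{restrict}
Let $\alpha$ be a Schwartz function on $M_{r+1}(\Q_p)$, and put $\alpha^\flat(\beta_0)=\alpha(\diag(\beta_0,0))$. Then
\[
f^\alpha(gc_1)=\gamma(-r,\chi)^{-1}f^{\alpha^\flat}(g)\qquad(g\in H_r(\Q_p)).
\]
\end{lemma}

\begin{proof}
The row attached to $gc_1$ is $(\diag(C_g,0),\diag(D_g,1))$. The integrand defining $f^\alpha$ is left invariant under $\GL_{r+1}(\Z_p)$. So we may integrate over $x=\sm{x_0}{x_1}0t$ with the measure $|t|^{-r}\,dx_1\,d^\times x_0\,d^\times t$. The argument of $\psi$ in $\Phi_\alpha$ becomes
\[
\tr(k_0x_0D_g)+k_2x_1+k_3t .
\]
By Fourier inversion, the integral over $x_1$ sets $k_2=0$. Then $k_0$, $k_1$, $k_3$ run over $\GL_r(\Z_p)$, $\Z_p^r$, $\Z_p^\times$, and the integral of $\Phi_\alpha$ over $x_1$ equals
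\[
\Phi_{\alpha^\flat}(x_0C_g,x_0D_g)\,\Psi(t),\qquad\Psi(t)=\int_{\Z_p^\times}\psi(k_3t)\chi(k_3)\,dk_3 .
\]
Finally, $\int\Psi(t)\chi(t)|t|^{-r}\,d^\times t=\gamma(-r,\chi)^{-1}$ by \eqref{GJ}.
\end{proof}

\begin{proposition}\label{atp}
\begin{itemize}
\item[(a)] Let $k=\diag(A,d)\in\GL_{r+1}(\Z_p)\times\Z_p^\times$. Then $Z_p(f_{r+1,p},c_1k)$ vanishes unless $A_0\in\GL_r(\Z_p)$. In that case it equals
\[
\gamma(-r,\chi)^{-1}\,\xi_1(\det A/\det A_0)\,\xi_2(d)^{-1}\,Z_p(f_{r,p},A_0).
\]
\item[(b)] $Z_p(f_{r,p},1)\varphi=\xi_1(-1)^r\vol(I)\,\gamma(\frac{1-r}2,\pi_p\otimes\xi_2)^{-1}\varphi$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) By \eqref{equivp}, $k\cdot f_{r+1,p}=\xi_1(\det A)\xi_2(d)^{-1}f^\alpha$, where $\alpha^\flat(\beta_0)=\alpha_I\sm{\beta_0A_0}{\beta_0A_1}00$. This vanishes unless $A_0$ is invertible and $A_0^{-1}A_1$ is integral. Since $(A_0,A_1)$ maps $\Z_p^{r+1}$ onto $\Z_p^r$, that condition says exactly that $A_0\in\GL_r(\Z_p)$. Then $\alpha^\flat(\beta_0)=\alpha_I(\beta_0A_0)$, so $f^{\alpha^\flat}=\xi_1(\det A_0)^{-1}(A_0,1)\cdot f_{r,p}$. Now apply Lemma \ref{restrict} with $g=(1,h)$.

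(b) For $g=(h^{-1},1)$ we have $(C_g,D_g)=(-h^{-1},1)$. Putting $x=kh$ in \eqref{bigcell} gives
\[
f_{r,p}(h^{-1},1)=\xi_1(-1)^r\,\xi_2(\det h)\int_I\psi(\tr kh)\,\xi_2(\det k)\,dk .
\]
Apply \eqref{GJ} with $\Pi=\pi_p\otimes\xi_2$ and $\Psi_0=1_I\cdot(\xi_2\circ\det)$.
\end{proof}

\subsection{The sections at $\infty$}

We have $f_{n,\infty}(wu(b)c\,\n(z))=(-1)^{nm}\det(z+b)^{-\kappa}$. The gamma integral of the cone of positive Hermitian matrices \cite[Chapter VII]{FK} is
\[
\int_{X>0}(\det X)^{\kappa-n}e^{-2\pi\tr Xz}\,dX=(\det z)^{-\kappa}\prod_{j=0}^{n-1}\frac{(\kappa-j-1)!}{(2\pi)^{\kappa-j}} .
\]
By Fourier inversion, $\mathcal W_\beta(f_{n,\infty},c\,\n(z))$ vanishes unless $-i\beta>0$. In that case
\begin{equation}\label{Winf}
\prod_{j=0}^{n-1}\frac{(\kappa-j-1)!}{(-2\pi i)^{\kappa-j}}\cdot\mathcal W_\beta(f_{n,\infty},c\,\n(z))=i^{n(n+1)/2}(-1)^{nm}(\det\beta)^{\kappa-n}e^{2\pi i\tr\beta z}.
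\end{equation}

\begin{proposition}\label{atinf}
\begin{itemize}
\item[(a)] Let $k=\diag(A,d)\in\GL_{r+1}(\C)\times\C^\times$ with $A_0$ invertible. Then
\[
Z_\infty(\partial f_{r+1,\infty},c_1\n_1k)=(\det A/\det A_0)^{-m}\,d^{-\kappa-m}\,Z_\infty(\partial f_{r,\infty},A_0).
\]
\item[(b)] $\displaystyle Z_\infty(\partial f_{r,\infty},1)\varphi=\frac{\vol(G_r(\R))}{\dim\rho}\prod_{j=1}^r\frac{(\kappa+m+a_j-j)!}{(2\pi i)^{m+a_j}(\kappa-j)!}\cdot\varphi$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) For $g=(c_1\n_1k,h)\,\n(\diag(b_0,0))$ we have $D_g=\diag(h-A_0b_0,\,d)$. Hence
\[
f_{r+1,\infty}(g)=(\det A/\det A_0)^{-m}\,d^{-\kappa-m}\,f_{r,\infty}\big((A_0,h)\,\n(b_0)\big).
\]
Differentiate in $b_0$ and integrate over $h$.

(b) For a partition $\nu$, let $s_\nu$ be the character of the representation of $\GL_r$ of highest weight $\nu$, let $h_\nu$ be the product of the hook lengths, and put $(\kappa)_\nu=\prod_j(\kappa+\nu_j-j)!/(\kappa-j)!$. Cauchy's identity and the hook formula \cite[I.3--I.4]{Mac} give
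\[
e^{\tr X}=\sum_\nu\frac{s_\nu(X)}{h_\nu},\qquad\det(1-X)^{-\kappa}=\sum_\nu(\kappa)_\nu\frac{s_\nu(X)}{h_\nu}.
\]
The polynomial $\Xi_m$ is a matrix coefficient of highest weight $\lambda=(a_1+m,\dots,a_r+m)$. As a function of $y$, the value $\Xi_m(\partial_b)s_\nu(yb)|_{b=0}$ is a matrix coefficient of highest weight $\nu$. By the first identity it therefore equals $h_\lambda\Xi_m(y)$ for $\nu=\lambda$, and it vanishes for $\nu\neq\lambda$. The second identity now gives
\[
\Xi_m(\partial_b)\det(1-yb)^{-\kappa}\big|_{b=0}=(\kappa)_\lambda\,\Xi_m(y).
\]
Since $f_{r,\infty}((h^{-1},1)\n(b))=(\det h)^m\det(1-h^{-1}b)^{-\kappa}$, we obtain
\[
\partial f_{r,\infty}(h^{-1},1)=(2\pi i)^{-|\lambda|}(\kappa)_\lambda\,\langle v^*,\rho(h^{-1})v\rangle .
\]
Schur orthogonality completes the proof.
\end{proof}

\section{Global Computations}\label{global}

\subsection{Construction of the Eisenstein measure}

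\begin{proposition}\label{siegel}
For $n=r$ and $n=r+1$ there is a $\cV_{H_n}$-valued measure $\mathcal E_n$ on $\Gamma$ whose value at every arithmetic point is $\Xi_m(\theta)\hat E_n$.
\end{proposition}

\begin{proof}
We compute the $q$-expansion at a cusp $\mathsf mw_S$. For $\ell\in S$, the section $f_{n,\ell}$ is supported in $QwN_Qw$. So only the terms $\gamma=wu(b)$, $b\in\mathfrak s$, contribute to $E_n$. By Poisson summation, the coefficient at $\beta$ is $\mathcal N_n\prod_v\mathcal W_\beta$.

Now use \eqref{Wp}, \eqref{Winf} and (D). The coefficient of $q^\beta$ in $\Xi_m(\theta)\hat E_n$ vanishes unless $-i\beta>0$, $\beta\in M_n(\Z_p)$ and $\beta_0\in I$. In that case it equals
\begin{equation}\label{coeff}
i^{n(n+1)/2}\,\frac{\Xi_0(\beta)}{(\det\beta\,|\det\beta|_p)^{n}}\cdot
\frac{\hat\xi_1(-1)^n\,(\hat\xi_1\hat\xi_2)(\det\beta)}{\hat\xi_1(\det\beta_0)}\cdot b_{\mathsf m}(\beta).
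\end{equation}
The first factor is a constant in $R$, the second is an Iwasawa unit, and the third is an Iwasawa function by Lemma \ref{away}(c). So the coefficients define a measure with values in a product of copies of $R$. By (C) and Lemma \ref{measure}, this measure takes values in $\cV_{H_n}$.
\end{proof}

\subsection{Construction of the family}\label{family}

\begin{proposition}\label{pulled}
For a suitable nonzero multiple of the Haar measure on $G_r(\A)$, independent of $\phi$ and $n$, there is a $\bar\cV_{G_n}$-valued measure $\mathbf P_n$ on $\Gamma$ whose value at every arithmetic point is $\hat{\mathcal P}_n$.
\end{proposition}

\begin{proof}
Fix one of the finitely many similitude factors, and consider the function
\[
h\longmapsto\xi(h)^{-1}\,\partial E_n(g,h).
\]
It is left invariant under $G_r(\Q)$. It is right invariant under a fixed tame level, and under $I$ by \eqref{second}. By \eqref{equivinf}, it depends on $h_\infty$ through matrix coefficients of $\rho(h_\infty^{-1})$. The functions with these properties form a finite-dimensional space $\mathcal M$ that does not depend on $\phi$, $n$ or $g$. (This is also the reason for boundedness in \cite{EW}.)

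An element of $\mathcal M$ that vanishes at all the frames $(\Omega^{-1}h_p,h_p,h^p)$ is zero, because $I$ is Zariski dense in $\GL_r$ and $G_r(\Q)\GL_r(\Z_p)=G_r(\Q_p)$. Hence there are finitely many points $x_\nu$ of the tower of $-W$, with frames $h_\nu$, and constants $c_\nu$ such that
\[
\int F(h)\varphi(h)\,dh=\sum_\nu c_\nu F(h_\nu)\qquad(F\in\mathcal M).
\]
The space $\mathcal M$ has a natural $L$-structure. The evaluations are $L$-rational up to a common scalar. By Schur orthogonality the left side is a finite sum, and it too is $L$-rational up to a scalar. These scalars are the same for all pieces. After rescaling $dh$ we may therefore take all $c_\nu$ in $\cO_L$.

We have $\xi(h_\nu)=\Omega^{r(\kappa+2m)}\hat\xi(\det h_{\nu,f})$, where $h_{\nu,f}$ is the finite part of $h_\nu$. By Lemma \ref{taylor}, every point $x$ of the given piece of $\Ig_{G_n}$ satisfies
\begin{equation}\label{finite}
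\hat{\mathcal P}_n(x)=\sum_\nu c_\nu\,\hat\xi(\det h_{\nu,f})^{-1}\,\big(\Xi_m(\theta)\hat E_n\big)(x\times x_\nu).
\end{equation}
By (B) and Proposition \ref{siegel}, the right side is interpolated by a $\cV_{G_n}$-valued measure. By (A) and Lemma \ref{measure}, this measure takes values in $\bar\cV_{G_n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Multiply $\Omega^{r(\kappa+2m)}\mathcal N_r$ by the local factors in Lemma \ref{away}(b) and Propositions \ref{atp}(b) and \ref{atinf}(b). The sign $(-1)^{rm}\xi_1(-1)^r=\hat\xi_1(-1)^r$ that arises does not depend on $\phi$, since $\Gamma$ has no element of order $2$. We find that $\mathcal P_r=F_r(1)$ is $\varphi$ times the number displayed in (i). This number is an Iwasawa function, as we see by evaluating $\mathbf P_r$ at a point where $\hat\varphi$ is a unit. Thus
\begin{equation}\label{Fr}
F_r(g)=\phi(\cL^\Sigma_{\varphi,\xi_0})\,\pi(g)\varphi .\qedhere
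\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
We take the measure $\mathbf P_{r+1}$. By Proposition \ref{pullback} and Lemma \ref{taylor}, $\mathcal P_{r+1}$ is a holomorphic Klingen Eisenstein series. By \eqref{equivinf} and the definition of $\Xi_m$, it is a highest weight vector of the stated weight. It is also invariant under $N(\Z_p)$, so the measure takes values in $N(\Z_p)$-invariant functions. By Proposition \ref{hecke}, $U_{t^+}$ multiplies $\mathcal P_{r+1}$ by a nonzero scalar. We define $\mathbf E_{\varphi,\xi_0}$ by composing the measure with the maps of (E). The nonvanishing of $\mathcal P_{r+1}$ follows from its constant term, computed next.
\end{proof}

\subsection{Constant terms}

Put $\chi'=\chi\eta^r|\cdot|^{-r}$, so that $\chi'_\infty(x)=x^{\kappa-r}$. The element $\cL^\Sigma_{\KL}$ is characterized by
\begin{equation}\label{KL}
\phi(\cL^\Sigma_{\KL})=\frac{(\kappa-r-1)!}{(-2\pi i)^{\kappa-r}}\,\frac{L^\Sigma(0,\chi')}{\gamma(0,\chi'_p)}
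=\frac12\,L^{\{p\}}(1,\chi'^{-1})\prod_{\ell\in S}\frac{\epsilon(0,\chi'_\ell)}{L(0,\chi'_\ell)},
\end{equation}
where the second equality is the functional equation. We recall why it lies in $\Lambda$. The $\epsilon$-factors are Iwasawa units. The value $L^{\{p\}}(1,\chi'^{-1})$ is that of the Kubota--Leopoldt function. It is an Iwasawa function except on the trivial branch, where it becomes one after multiplication by $1-\hat\chi'(t)$ for any finite idele $t$ \cite[Theorem 7.10]{Was}. On that branch each $L(0,\chi'_\ell)^{-1}$ is such a multiplier.

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Let $(g^p,k)$ be a $p$-adic cusp, with $k=\diag(A,d)$. By (E), Proposition \ref{pullback} and \eqref{klingen}, the constant term of $\hat{\mathcal P}_{r+1}$ at this cusp is the avatar of the vector
\[
F_{r+1}(c_1\n_1k,\;c_1k,\;g^p)\in\pi .
\]
Apply part (a) of Lemma \ref{away} and of Propositions \ref{atp} and \ref{atinf}. The vector vanishes for all $\phi$ unless $A_0\in\GL_r(\Z_p)$ and $g^p\in\pp\prod_\ell K_\ell$ for some $\pp\in P(\A_f^p)$. In that case it equals
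\[
\frac{\xi(a(\pp))\,\hat\xi_1(\det A/\det A_0)}{\hat\xi_2(d)}\cdot\frac{\mathcal N_{r+1}}{\mathcal N_r\,\gamma(-r,\chi_p)}\cdot F_r\big(A_0,A_0,h(\pp)\big).
\]
The first factor is an Iwasawa unit. The second is $\phi(\cL^\Sigma_{\KL})$ by \eqref{KL}. By \eqref{Fr}, the avatar of the third is $\phi(\cL^\Sigma_{\varphi,\xi_0})$ times a translate of $\hat\varphi$ that does not depend on $\phi$.

The arithmetic points are dense, so each constant term of $\mathbf E_{\varphi,\xi_0}$ is either zero or of the form
\[
(\text{unit of }\Lambda)\cdot\cL^\Sigma_{\KL}\cdot\cL^\Sigma_{\varphi,\xi_0}\cdot(\text{translate of }\hat\varphi).
\]
Translates of $\hat\varphi$ are integral, which proves the divisibility. At the standard cusp the unit and the translation are trivial. Both $p$-adic $L$-functions are nonzero at every arithmetic point, since the Euler products converge absolutely there. Hence $\mathcal P_{r+1}\ne0$.
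\end{proof}

\subsection{The ring of coefficients}

It remains to prove the last sentence of Theorem \ref{main}. The coefficients \eqref{coeff} and the element $\cL^\Sigma_{\KL}$ involve only finitely many roots of unity and square roots. So some power $\sigma$ of the Frobenius automorphism of $R/\cO_L$ fixes them and the cusps, and hence fixes $\mathcal E_n$ by (C). Passing to a further power, we may assume that $\sigma$ fixes the CM elliptic curve and the tame level structures of the finitely many CM points used in Section \ref{family}.

Then $\sigma$ multiplies the embeddings $j$ of all these points by one scalar in $\Z_p^\times$. By \eqref{equivinf} and \eqref{equivp}, this scalar multiplies every term of \eqref{finite} by the same Iwasawa unit, and it multiplies $\hat\varphi$ by a unit. Consequently $\sigma$ multiplies each of $\mathbf P_{r+1}$ and $\cL^\Sigma_{\varphi,\xi_0}$ by a unit of $\Lambda$.

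Every unit of $\Lambda$ has the form $v/\sigma(v)$ with $v\in\Lambda^\times$. Indeed, the residue field is algebraically closed, so the equation can be solved modulo successive powers of the maximal ideal. Multiplying by such units $v$ makes both objects invariant under $\sigma$, that is, defined over the finite unramified extension $R^\sigma$ of $\cO_L$. This only rescales the interpolation factor and the Klingen section by the values $\phi(v)$. The quotients in (iii) are unique, so they are invariant under $\sigma$ as well. \qed

\end{document}
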